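\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\EG}{\underline{E}G}

\title{Asphericity of cubical presentations without diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Arenas's theorem that the coned-off space of a minimal $C(9)$ cubical presentation is aspherical, and of its counterpart for classifying spaces for proper actions. The proof is a ping-pong argument with nearest-point projections in a CAT(0) cube complex. It uses no diagrams and no form of Greendlinger's Lemma, and it is the same in every dimension.
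\end{abstract}

\maketitle

\section{Introduction}

This note concerns the space $X^*$ obtained from a non-positively curved cube complex $X$ by coning off a family of local isometries $Y_i\to X$. Following Wise~\cite{Wis21}, one writes $X^*=\langle X\mid\{Y_i\}\rangle$ and speaks of a cubical presentation. Ordinary group presentations correspond to the case where $X$ is a rose and the $Y_i$ are cycles.

That small cancellation leads to asphericity goes back to Lyndon~\cite{Lyn66}. Graphical versions are due to Gromov~\cite{Gro03}, Ollivier~\cite{Oll06} and Gruber~\cite{Gru15}, and a version for rotation families is due to Coulon~\cite{Cou11}. The cubical version was proved by Arenas, first for square complexes with relators homotopy equivalent to graphs~\cite[Theorems 1.1 and 1.2]{Are23}, and then in general~\cite{Are24}. We give a simpler proof of her results, which are as follows.

\begin{theorem}\label{thm:A}
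Let $X^*=\langle X\mid\{Y_i\}_{i\in I}\rangle$ be a minimal $C(9)$ cubical presentation, and let $G=\pi_1X^*$. Then $X^*$ is a $K(G,1)$ and $G$ is torsion-free. If $\dim X\le2$ and each $Y_i$ is homotopy equivalent to a graph, then $gd(G)\le2$.
\end{theorem}

Without minimality, the universal cover $\widetilde{X^*}$ can contain several cones with a common base. Merging them produces the \emph{reduced space} $\bar X^*$ of Construction~\ref{con:reduced}.

\begin{theorem}\label{thm:B}
Let $X^*=\langle X\mid\{Y_i\}_{i\in I}\rangle$ be a $C(9)$ cubical presentation in which each $\pi_1Y_i$ has finite index in $\Stab_{\pi_1X}(\widetilde Y_i)$, and let $G=\pi_1X^*$. Then $\bar X^*$ is an $\EG$.

If $\dim X\le2$ and each $Y_i$ is homotopy equivalent to a graph, then $\widetilde{X^*}$ has a quotient of dimension at most $2$ that is an $\EG$, so $cd_{\mathbb Q}(G)\le2$. If moreover every $Y_i\to X$ lifts to an embedding in some fixed finite regular cover of $X$, then $vcd(G)\le2$.
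\end{theorem}

The index hypothesis holds for the symmetric presentations considered in~\cite{Are23}; see Definition~\ref{def:minimal}. Both theorems are deduced from the next one, which contains the main technical result of~\cite{Are23}, namely that $\pi_2\bar X^*=0$.

\begin{theorem}\label{thm:C}
The reduced space of a $C(9)$ cubical presentation is contractible.
\end{theorem}

The proof in~\cite{Are23} analyses reduced spherical diagrams. It rests on Wise's theory of diagram reduction and on Jankiewicz's $C(9)$ version of Greendlinger's Lemma~\cite{Jan14}. The proof in~\cite{Are24} uses this machinery too, together with annular and M\"obius diagrams, to rebuild a cover of $X$ step by step. We need none of it. Our geometric input is Lemma~\ref{lem:gate}, an elementary statement about projections onto convex subcomplexes, and the core of the proof consists of Lemma~\ref{lem:pp} and Proposition~\ref{prop:grow}, which only add up distances. The embedding of the $Y_i$ in $\widetilde{X^*}$, previously derived from Greendlinger's Lemma, comes out along the way.

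Several of the ideas are borrowed. As in~\cite{AD23,Are24}, we aim for a Cohen--Lyndon property~\cite{CL63}: the kernel of $\pi_1X\to G$ is a free product of conjugates of the $\pi_1Y_i$. Building such a free product from a growing sequence of ``windmills'' is the method of Dahmani, Guirardel and Osin~\cite{DGO17}, after Gromov. It was adapted to the projection complexes of~\cite{BBF15} by Clay, Mangahas and Margalit~\cite{CMM21}, and streamlined in~\cite{BDD20}. Property (P2) below is a Behrstock inequality, close to the strong form in~\cite{BBFS19}. Projections to relators appear in~\cite{Wis21,AH16}, and a metric that counts pieces appears in~\cite{AJW23}. The theorems of~\cite{CMM21,BDD20} require relators to displace points by a large multiple of the projection constant, so they do not cover $C(9)$, and we do not use them. Our contribution is to run the method directly in $\widetilde X$, with a rule for enlarging windmills under which nine pieces suffice.

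\subsection{Structure of the paper}
Section~\ref{sec:gates} treats projections in CAT(0) cube complexes. Section~\ref{sec:back} recalls cubical presentations and turns the $C(9)$ condition into three inequalities. The theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:ex} contains two examples.

\section{On projections in CAT(0) cube complexes}\label{sec:gates}

Let $\widetilde X$ be a CAT(0) cube complex. We use the path metric on its $1$-skeleton, and identify a convex subcomplex with its set of vertices. A \emph{halfspace} is the set of vertices on one side of a hyperplane. We rely on the following standard facts, for which see~\cite{Sag95,Wis21} and~\cite[Section 2]{BHS17}.
\begin{itemize}
\item CAT(0) cube complexes are contractible. A local isometry between connected non-positively curved cube complexes lifts to an embedding of universal covers with convex image.
\item The convex subcomplexes of $\widetilde X$ are the non-empty intersections of halfspaces. The carrier $N(H)$ of a hyperplane $H$ is convex.
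\item If $Y$ is convex, each vertex $x$ has a unique nearest vertex $p_Y(x)\in Y$. A hyperplane separates $x$ from $p_Y(x)$ if and only if it separates $x$ from $Y$.
\end{itemize}

\begin{lemma}\label{lem:gate}
Let $C$ and $Y$ be convex subcomplexes of $\widetilde X$.
\begin{enumerate}
\item If $C\subset Y$, then $p_Y^{-1}(C)$ is convex.
\item If $C$ meets $Y$, then $p_Y(C)=C\cap Y$.
\item If $C$ misses $Y$, then $p_Y(C)\subset N(H)\cap Y$ for some hyperplane $H$ disjoint from $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A hyperplane crossing $Y$ never separates $x$ from $p_Y(x)$. Hence $p_Y^{-1}(C)$ is the intersection of those halfspaces containing $C$ whose hyperplanes cross $Y$.

(2) Let $x\in C$. A halfspace containing $C$ contains $x$ and meets $Y$, so it contains $p_Y(x)$. Thus $p_Y(x)\in C$.

(3) Choose $v\in Y$ and $c\in C$ as close as possible, and let $H$ be dual to the first edge of a geodesic from $v$ to $c$. Since $v=p_Y(c)$ and $c=p_C(v)$, the hyperplane $H$ separates $C$ from $Y$. A geodesic from any $x\in C$ to $p_Y(x)$ therefore contains a vertex $x'$ of $N(H)$, and $p_Y(x)=p_Y(x')$. As $v\in N(H)\cap Y$, part (2) gives $p_Y(x')\in N(H)\cap Y$.
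\end{proof}

\section{Background}\label{sec:back}

\subsection{Cubical small-cancellation theory}
The notions in this subsection come from~\cite{Wis21,AH16}, and our conventions follow~\cite{Are23}.

\begin{definition}[Cubical presentation]
A \emph{cubical presentation} $\langle X\mid\{Y_i\}_{i\in I}\rangle$ is a family of local isometries $Y_i\to X$ between connected non-positively curved cube complexes. Attaching a cone on each $Y_i$ to $X$ gives the \emph{coned-off space} $X^*$. We write $\Gamma=\pi_1X$, and $R$ for the normal closure of the $\pi_1Y_i$ in $\Gamma$, so that $G=\pi_1X^*=\Gamma/R$.
\end{definition}

For each $i$ fix a copy $\widetilde Y_i\subset\widetilde X$ of the universal cover of $Y_i$, and let $S_i=\Stab_\Gamma(\widetilde Y_i)$. The translates $g\widetilde Y_i$, for $g\in\Gamma$, are the \emph{elevations} of $Y_i$. Elevations with different indices $i$ always count as different.

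\begin{conv}
As in~\cite{Are23}, $X$ is finite-dimensional and $\pi_1Y_i$ is normal in $S_i$. An elevation $Y=g\widetilde Y_i$ thus determines a subgroup $R_Y=g(\pi_1Y_i)g^{-1}$. These subgroups generate $R$, and $R_{gY}=gR_Yg^{-1}$ for all $g\in\Gamma$. We assume that $I\neq\emptyset$, since otherwise the theorems reduce to the contractibility of $\widetilde X$.
\end{conv}

\begin{definition}\label{def:minimal}
Let $Q_i=S_i/\pi_1Y_i$. The presentation is \emph{minimal} if every $Q_i$ is trivial. Since $Q_i$ acts freely on $Y_i$, it is finite whenever $Y_i$ is compact. The symmetric presentations in~\cite{Are23} are assumed to be minimal or to have compact $Y_i$, so their $Q_i$ are finite.
\end{definition}

\begin{definition}[Pieces]
A \emph{piece} of an elevation $Y$ is a non-empty intersection $Y\cap Z$ with another elevation $Z$, or a non-empty intersection $Y\cap N(H)$ with the carrier of a hyperplane $H$ disjoint from $Y$. (These are usually called abstract contiguous pieces.) The presentation is $C(9)$ if no essential closed path in any $Y_i$ is a concatenation of fewer than nine paths that each lift into a piece of $\widetilde Y_i$.
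\end{definition}

Pieces are convex. We also count each single vertex of $Y$ as a piece, which does not affect the $C(9)$ condition. From now on the presentation is $C(9)$.

\subsection{Distances measured in pieces}
Let $\cY$ consist of all elevations, together with all edges of $\widetilde X$ that lie in no elevation. For such an edge $Y$, put $R_Y=1$. Define the pieces of each $Y\in\cY$ as above, with $Z$ now ranging over $\cY-\{Y\}$. An added edge meets an elevation in at most one vertex, so elevations gain no new pieces. The family $\cY$ is $\Gamma$-invariant and covers the $1$-skeleton of $\widetilde X$.

\begin{definition}
For $Y\in\cY$ and vertices $x,y$ of $\widetilde X$, let $d_Y(x,y)$ be the least $k$ for which there are vertices $p_Y(x)=v_0,\dots,v_k=p_Y(y)$ with each pair $v_{j-1},v_j$ lying in a piece of $Y$. If there is no such $k$, let $d_Y(x,y)=\infty$. A set $A$ of vertices is \emph{$Y$-small} if $p_Y(A)$ lies in a piece of $Y$.
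\end{definition}

Each $d_Y$ is a pseudometric, and $d_{gY}(gx,gy)=d_Y(x,y)$ for $g\in\Gamma$. We write $\diam_Y$ for diameter with respect to $d_Y$, and $d_Y(x,A)=\min_{a\in A}d_Y(x,a)$. Thus $d_Y(x,A)=0$ exactly when $p_Y(x)\in p_Y(A)$. Lemma~\ref{lem:gate}(3) says that
\begin{equation}\label{eq:small}
\text{a convex subcomplex disjoint from $Y$ is $Y$-small.}
\end{equation}

\begin{lemma}\label{lem:axioms}
Let $Y,Z\in\cY$ be distinct and let $x$ be a vertex.
\begin{enumerate}
\item[(P1)] $Z$ is $Y$-small, so $\diam_Y(Z)\le1$.
\item[(P2)] If $d_Y(x,Z)\ge1$ then $d_Z(x,Y)\le1$. If $d_Y(x,Z)\ge2$ then $d_Z(x,Y)=0$.
\item[(P3)] $d_Y(x,gx)\ge9$ for all $g\in R_Y-\{1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(P1) is Lemma~\ref{lem:gate}(2) if $Z$ meets $Y$, and~\eqref{eq:small} otherwise.

If $d_Y(x,Z)\ge1$, the convex set $p_Y^{-1}(p_Y(x))$ misses $Z$, so it is $Z$-small. It contains both $x$ and the vertex $p_Y(x)$ of $Y$, which gives the first half of (P2). The second half is the contrapositive of the first, with $Y$ and $Z$ exchanged.

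Finally, $p_Y(gx)=gp_Y(x)$, and any path in $Y$ from $p_Y(x)$ to $gp_Y(x)$ descends to an essential closed path in $Y/R_Y$, which is one of the $Y_i$. Pieces are connected, so (P3) follows from $C(9)$.
\end{proof}

\begin{definition}
A member $Y$ of $\cY$ \emph{touches} a set $W$ of vertices if $Y$ meets $W$ or $W$ is not $Y$-small.
\end{definition}

\begin{lemma}\label{lem:touch}
Suppose that $Y$ touches $W$. Let $y\in Y$ and $Z\in\cY-\{Y\}$.
\begin{enumerate}
\item $d_Z(y,W)\le2$.
\item If $p_Z(W)$ lies in a piece $P$ of $Z$, then $d_Z(y,P)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (P1) it is enough to find $w\in W$ with $d_Z(w,Y)\le1$. This is clear if $Y$ meets $W$. Otherwise $W$ is not $Y$-small, whereas $Z$ is. Some $w\in W$ then has $d_Y(w,Z)\ge1$, and (P2) applies.

(2) The convex set $p_Z^{-1}(P)$ contains $W$. Since $Y$ touches $W$, this set meets $Y$ by~\eqref{eq:small}. Now use (P1).
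\end{proof}

\section{Main theorem}\label{sec:main}

\subsection{Windmills}

\begin{definition}[Windmill]
For a non-empty $\cA\subset\cY$, let $W$ be the union of its members and let $K=\langle R_Y:Y\in\cA\rangle$. We call $\cA$ a \emph{windmill} if $K\cA=\cA$ and $\diam_Z(W)\le3$ for every $Z\in\cY-\cA$.
\end{definition}

By (P1), each singleton $\{Y\}$ is a windmill. Fix a windmill $\cA$, let $\cL$ be the set of members of $\cY-\cA$ that touch $W$, and put
\[
W^+=W\cup\bigcup_{U\in\cL}U,\qquad M=\langle R_U:U\in\cL\rangle,\qquad \cA'=M(\cA\cup\cL).
\]
Since $K$ preserves $\cL$, it normalises $M$. Hence the group associated to $\cA'$ is $K'=MK$, this group preserves $\cA'$, and the union of $\cA'$ is $W'=MW^+$.

Every element of $M$ is given by a \emph{reduced word} $g_1\cdots g_n$, meaning that $g_j\in R_{U_j}-\{1\}$ with $U_j\in\cL$ and $U_j\ne U_{j+1}$. Given such a word, put $h_0=1$ and
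\[
h_j=g_1\cdots g_j,\qquad W_j=h_jW,\qquad V_j=h_{j-1}U_j=h_jU_j,\qquad d_j=d_{V_j}.
\]
The resulting \emph{chain} $W_0,V_1,W_1,\dots,V_n,W_n$ has the following properties, which are preserved by reversing it:
\begin{itemize}
\item $V_j$ touches $W_{j-1}$ and $W_j$, and each of these has $d_j$-diameter at most $3$;
\item $W_j=r_jW_{j-1}$, where $r_j=h_jh_{j-1}^{-1}\in R_{V_j}-\{1\}$;
\item $V_j\ne V_{j+1}$.
\end{itemize}

\begin{lemma}[Ping-pong]\label{lem:pp}
Let $n\ge1$ and suppose that $d_1(x,W_0)\le2$. Then
\[
d_j(x,W_{j-1})\le2,\quad d_j(x,W_j)\ge4\quad(1\le j\le n),\qquad d_{j+1}(x,V_j)=0\quad(1\le j<n).
\]
In particular, $h_nW$ is disjoint from $W$.
\end{lemma}

\begin{proof}
Suppose that $d_j(x,w)\le2$ for some $w\in W_{j-1}$. Since $d_j(w,r_jw)\ge9$ and $r_jw\in W_j$, we get $d_j(x,W_j)\ge9-2-3=4$. Now let $j<n$. By Lemma~\ref{lem:touch}(1), all of $V_{j+1}$ lies within $d_j$-distance $2$ of $W_j$, so $d_j(x,V_{j+1})\ge2$. By (P2), $d_{j+1}(x,V_j)=0$. Lemma~\ref{lem:touch}(1) then gives $d_{j+1}(x,W_j)\le2$, and the induction continues. For the last assertion, note that every $x\in W$ satisfies the hypothesis, and so lies outside $W_n$.
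\end{proof}

\begin{proposition}\label{prop:grow}
$\cA'$ is a windmill.
\end{proposition}

\begin{proof}
Suppose that $d_Z(x,y)\ge4$ for some $x,y\in W'$ and $Z\in\cY-\cA'$. After translating by $M$, we have $x\in W^+$ and $y\in h_nW^+$ for a reduced word of length $n\ge0$. Choose such a counterexample with $n$ least.

As $Z\notin\cA\cup\cL$, the set $p_Z(W)$ lies in a piece $P$ of $Z$. By Lemma~\ref{lem:touch}(2), all of $W^+$ lies within $d_Z$-distance $1$ of $P$, so $\diam_Z(W^+)\le3$. Hence $n\ge1$.

For $1\le j\le n$ we have $V_j\subset h_{j-1}W^+\cap h_jW^+$. If a vertex of $V_j$ had the same projection to $Z$ as $x$ or as $y$, substituting it would give a counterexample of length $n-j$ or $j-1$. Therefore
\[
d_Z(x,V_j)\ge1\quad\text{and}\quad d_Z(y,V_j)\ge1.
\]
One of these two distances is at least $2$, because $d_Z(x,y)\ge4$ and $\diam_Z(V_j)\le1$. By (P2), both $d_j(x,Z)$ and $d_j(y,Z)$ are at most $1$, and one of them is $0$. With (P1), this gives
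\begin{equation}\label{eq:close}
\diam_{V_j}(Z\cup\{x,y\})\le\max\{2,\,d_j(x,y)\}=2\qquad(1\le j\le n).
\end{equation}
Moreover $x\notin V_1$, so $x$ lies in $W$ or in a member of $\cL$ other than $V_1$. Thus $d_1(x,W_0)\le2$ by Lemma~\ref{lem:touch}(1), and Lemma~\ref{lem:pp} applies to $x$. In the same way, it applies to $y$ and the reversed chain.

\textbf{Case $n=1$.} Since $d_1(x,W_1)\ge4$ and $d_1(y,W_0)\ge4$, it follows from~\eqref{eq:close} that $d_1(w,Z)\ge2$ for all $w\in W_0\cup W_1$. By (P2), $p_Z(W_0\cup W_1)\subset p_Z(V_1)$, and the latter set lies in a piece $P'$ of $Z$. By Lemma~\ref{lem:touch}(2), both $x\in W^+$ and $y\in h_1W^+$ lie within $d_Z$-distance $1$ of $P'$. So $d_Z(x,y)\le3$, a contradiction.

\textbf{Case $n\ge2$.} Lemma~\ref{lem:pp} gives
\[
d_1(x,W_1)\ge4,\qquad d_2(x,V_1)=0,\qquad d_1(y,V_2)=0,\qquad d_2(y,W_2)\le2.
\]
Choose $w\in W_1$ with $d_2(y,r_2w)\le2$. All of $V_2$ lies within $d_1$-distance $1$ of $y$, and hence within $3$ of $x$ by~\eqref{eq:close}. As $d_1(x,w)\ge4$, we have $d_1(w,V_2)\ge1$. By (P2), $d_2(w,V_1)\le1$, and so $d_2(w,x)\le2$. Using~\eqref{eq:close} once more,
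\[
d_2(w,r_2w)\le d_2(w,x)+d_2(x,y)+d_2(y,r_2w)\le6.
\]
This contradicts (P3).
\end{proof}

\begin{theorem}\label{thm:CL}
\leavevmode
\begin{enumerate}
\item If $Y$ is an elevation and $g\in R-R_Y$, then $gY\cap Y=\emptyset$.
\item There is a set $\cT$ of representatives for the $R$-orbits of elevations such that $R=\ast_{Y\in\cT}R_Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given any $Y\in\cY$, define windmills by $\cA_0=\{Y\}$ and $\cA_{m+1}=\cA_m'$, and let $K_m$ be their groups. Every member of $\cY$ that meets a member of $\cA_m$ belongs to $\cA_{m+1}$. Since $\cY$ covers the connected $1$-skeleton of $\widetilde X$, we have $\bigcup_m\cA_m=\cY$ and $\bigcup_mK_m=R$. We use the earlier notation for the step from $\cA=\cA_m$ to $\cA'=\cA_{m+1}$.

(1) Choose $m$ with $g\in K_{m+1}-K_m$. Then $g=hk$ with $k\in K$ and $h\in M-\{1\}$. By Lemma~\ref{lem:pp}, $gW=hW$ misses $W$, and $W$ contains $Y$. This proves (1) for every $Y\in\cY$.

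(2) By Lemma~\ref{lem:pp}, no non-empty reduced word represents an element of $K$. Hence $M=\ast_{U\in\cL}R_U$ and $K'=M\rtimes K$. Also, $K$ acts freely on $\cL$. Indeed, if $k\in K$ stabilises $U\in\cL$, then $k\in R_U$ by (1), and $d_U(w,kw)\le3$ for $w\in W$, so $k=1$ by (P3).

Let $\cL_m\subset\cL$ be a set of representatives for the $K$-orbits, and let $B=\ast_{U\in\cL_m}R_U$. The kernel of the retraction $K*B\to K$ is $\ast_{k\in K}\,kBk^{-1}$, and by the previous paragraph it maps isomorphically onto $M$. Therefore $K'=K*B$.

By induction, $R$ is the free product of the $R_U$ with $U$ in $\{Y\}\cup\bigcup_m\cL_m$, and this set meets every $R$-orbit in $\cY$. Distinct non-trivial free factors are not conjugate, so an orbit can be represented twice only by members with $R_U=1$. Discarding such repetitions and the added edges leaves $\cT$.
\end{proof}

\subsection{Asphericity}

\begin{construction}[The reduced space, after~\cite{Are23}]\label{con:reduced}
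The space $\widetilde{X^*}$ consists of $\hat X=\widetilde X/R$ and a cone on each lift $Y_i\to\hat X$. For fixed $i$ these lifts are indexed by $G$. By Theorem~\ref{thm:CL}(1), they are embeddings and $S_i\cap R=\pi_1Y_i$, so $Q_i$ is a subgroup of $G$. The lifts indexed by a coset $gQ_i$ differ by automorphisms of $Y_i$. Identifying their cones along these automorphisms gives the \emph{reduced space} $\bar X^*$.

The cosets of $Q_i$ correspond to the $R$-orbits of elevations of $Y_i$. Thus $\bar X^*$ is $\hat X$ with one cone attached along $Y/R_Y$ for each $Y\in\cT$. It is a $G$-CW-complex, the action is free away from the cone-vertices, and the stabilisers of the cone-vertices are the conjugates of the $Q_i$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Form a complex $D$ by joining a point $o$ to each $Y/R_Y$, for $Y\in\cT$, by an arc. Fix a vertex $\tilde o\in\widetilde X$. Define $D\to\hat X$ to be the inclusion on each $Y/R_Y$, and to send the corresponding arc to the image of a path from $\tilde o$ to $Y$. This map is an isomorphism on $\pi_1$ by Theorem~\ref{thm:CL}(2). It is therefore a homotopy equivalence, since $\hat X$ is aspherical and so is $D$, being a wedge of aspherical complexes. It remains a homotopy equivalence when we attach the cones on the $Y/R_Y$ to both sides. The target then becomes $\bar X^*$, and the source becomes a wedge of contractible complexes.
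\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Minimality means that $\bar X^*=\widetilde{X^*}$, so $X^*$ is a $K(G,1)$. It is finite-dimensional, so $G$ is torsion-free. Given cellular homotopy equivalences $\Theta_i\to Y_i$ from graphs, attaching cones to $X$ along the maps $\Theta_i\to Y_i\to X$ produces a complex homotopy equivalent to $X^*$. Its dimension is at most $2$ if $\dim X\le2$.
\end{proof}

\subsection{Proper actions}
Recall that an $\EG$ is a $G$-CW-complex with finite stabilisers in which every finite subgroup has contractible fixed set. We quote two classical results.
\begin{itemize}
\item (Smith; see~\cite[VII.10]{Bro82}.) For a prime $\ell$, the fixed set of a finite-dimensional contractible $\mathbb Z/\ell$-CW-complex has the mod $\ell$ homology of a point.
\item (Stallings~\cite{Sta68}, Swan~\cite{Swa69}.) A torsion-free virtually free group is free.
\end{itemize}
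The counting argument below is the one used in~\cite{Are23}, and the bound on $vcd$ is obtained as in~\cite{Wis21,Are23}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\textbf{Fixed points.} The complex $\bar X^*$ is contractible and has finite stabilisers. Let $F\le G$ be finite and non-trivial, and let $h\in F-\{1\}$. Some power of $h$ has prime order. Its fixed set consists of cone-vertices, so by Smith's theorem it is a single vertex. Then $h$ fixes this vertex and no other point.

Let $F_1,\dots,F_m$ be the non-trivial point stabilisers in $F$, one for each orbit of points with non-trivial stabiliser. Sorting the elements of $F-\{1\}$ by their fixed points gives
\[
|F|-1=\sum_{j=1}^m\big(|F|-[F:F_j]\big).
\]
Each term is at least $|F|/2$, so $m=1$ and $[F:F_1]=1$. Hence $F$ fixes exactly one point, and $\bar X^*$ is an $\EG$.

\textbf{Dimension.} Now let $\dim X\le2$ and let each $Y_i$ be homotopy equivalent to a graph. A square in $Y_i$ gives a $3$-cell in $\bar X^*$, so in general we need a further quotient. The group $S_i\le\Gamma$ is torsion-free and virtually free, hence free. So $Y_i/Q_i=\widetilde Y_i/S_i$ is homotopy equivalent to a rose. Lifting to the covers corresponding to $\pi_1Y_i$, we obtain a $Q_i$-graph $\Theta_i$ and equivariant cellular maps $u_i\colon Y_i\to\Theta_i$ and $f_i\colon\Theta_i\to Y_i$ that are equivariant homotopy inverses.

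Let $E$ be obtained from $\bar X^*$ by equivariantly replacing each cone on $Y_i$ by a cone on $\Theta_i$, attached along $f_i$. Then $\dim E\le2$. Define a $G$-map $q\colon\bar X^*\to E$ to be the identity on $\hat X$, a homotopy from the identity to $f_iu_i$ on the lower half of each cone, and the cone of $u_i$ on the upper half. This is a homotopy equivalence and a bijection on cone-vertices, and $G$ acts freely on the rest of $E$. So $E$ is an $\EG$, and its rational cellular chain complex shows that $cd_{\mathbb Q}(G)\le2$. Each petal of the rose is covered by the image of any loop in $Y_i/Q_i$ representing it. Hence each closed cell of $E$ lies in the image under $q$ of a compact set, and $q$ is a quotient map.

\textbf{Virtual cohomological dimension.} Let $X'\to X$ be a finite regular cover in which each $Y_i$ lifts to an embedding, and let $\Gamma'=\pi_1X'$. By regularity, $R\le\Gamma'$ and all lifts of $Y_i$ are embeddings. If $s\in\Gamma'\cap S_i$ and $v\in\widetilde Y_i$, then $v$ and $sv$ have the same image in $X'$, and hence in $Y_i$, so $s\in\pi_1Y_i$. The finite-index normal subgroup $\Gamma'/R$ of $G$ therefore meets every conjugate of every $Q_i$ trivially. It acts freely on $E$, so $vcd(G)\le2$.
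\end{proof}

\section{Examples}\label{sec:ex}

We close with two examples that show what the definitions amount to in simple cases.

\begin{example}[Proper powers]
Let $X$ be a rose, and let the $Y_i$ be cycles reading the relators $s_i^{n_i}$ of a classical $C(9)$ presentation, where no $s_i$ is a proper power. The elevations are lines in a tree, and $Q_i$ is cyclic of order $n_i$. The reduced space is the Cayley complex with each family of $n_i$ discs sharing a boundary merged into one disc. By Theorem~\ref{thm:B} it is an $\EG$.
\end{example}

\begin{example}[A quotient of $\mathbb Z^2*\mathbb Z$]
Let $X$ be the wedge of a square torus with edges $a,b$ and a loop $t$. Let $Y$ be a cycle reading $r=ta\,ta^2\cdots ta^9$. No two consecutive edges of $Y$ form the corner of a square, so $Y\to X$ is a local isometry, and the presentation is minimal because $r$ has no cyclic symmetry. A $t$-edge lies in no carrier but its own, and each $ta^kt$ occurs at most once in the positive cyclic word $r$. So every piece contains at most one $t$-edge, and $C(9)$ holds. By Theorem~\ref{thm:A}, the presentation complex of $\langle a,b,t\mid[a,b],\,r\rangle$ is aspherical.
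\end{example}

\begin{thebibliography}{BBFS19}

\bibitem[AD23]{AD23} M. Arenas and K. Duda, \emph{The Cohen--Lyndon property in non-metric small-cancellation}, arXiv:2310.20288.

\bibitem[AH16]{AH16} G. N. Arzhantseva and M. F. Hagen, \emph{Acylindrical hyperbolicity of cubical small-cancellation groups}, arXiv:1603.05725.

\bibitem[AJW23]{AJW23} M. Arenas, K. Jankiewicz and D. T. Wise, \emph{Hyperbolicity in non-metric cubical small-cancellation}, arXiv:2309.16860.

\bibitem[Are23]{Are23} M. Arenas, \emph{Asphericity of cubical presentations: the 2-dimensional case}, arXiv:2305.06296.

\bibitem[Are24]{Are24} M. Arenas, \emph{Asphericity of cubical presentations: the general case}, arXiv:2410.16390.

\bibitem[BBF15]{BBF15} M. Bestvina, K. Bromberg and K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES 122 (2015).

\bibitem[BBFS19]{BBFS19} M. Bestvina, K. Bromberg, K. Fujiwara and A. Sisto, \emph{Acylindrical actions on projection complexes}, Enseign. Math. 65 (2019).

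\bibitem[BDD+20]{BDD20} M. Bestvina, R. Dickmann, G. Domat, S. Kwak, P. Patel and E. Stark, \emph{Free products from spinning and rotating families}, arXiv:2010.10735.

\bibitem[BHS17]{BHS17} J. Behrstock, M. F. Hagen and A. Sisto, \emph{Hierarchically hyperbolic spaces I: curve complexes for cubical groups}, Geom. Topol. 21 (2017).

\bibitem[Bro82]{Bro82} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[CL63]{CL63} D. E. Cohen and R. C. Lyndon, \emph{Free bases for normal subgroups of free groups}, Trans. Amer. Math. Soc. 108 (1963).

\bibitem[CMM21]{CMM21} M. Clay, J. Mangahas and D. Margalit, \emph{Right-angled Artin groups as normal subgroups of mapping class groups}, Compos. Math. 157 (2021).

\bibitem[Cou11]{Cou11} R. Coulon, \emph{Asphericity and small cancellation theory for rotation families of groups}, Groups Geom. Dyn. 5 (2011).

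\bibitem[DGO17]{DGO17} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).

\bibitem[Gro03]{Gro03} M. Gromov, \emph{Random walk in random groups}, Geom. Funct. Anal. 13 (2003).

\bibitem[Gru15]{Gru15} D. Gruber, \emph{Groups with graphical $C(6)$ and $C(7)$ small cancellation presentations}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem[Jan14]{Jan14} K. Jankiewicz, \emph{The fundamental theorem of cubical small cancellation theory}, arXiv:1401.4995.

\bibitem[Lyn66]{Lyn66} R. C. Lyndon, \emph{On Dehn's algorithm}, Math. Ann. 166 (1966).

\bibitem[Oll06]{Oll06} Y. Ollivier, \emph{On a small cancellation theorem of Gromov}, Bull. Belg. Math. Soc. Simon Stevin 13 (2006).

\bibitem[Sag95]{Sag95} M. Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. 71 (1995).

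\bibitem[Sta68]{Sta68} J. R. Stallings, \emph{On torsion-free groups with infinitely many ends}, Ann. of Math. 88 (1968).

\bibitem[Swa69]{Swa69} R. G. Swan, \emph{Groups of cohomological dimension one}, J. Algebra 12 (1969).

\bibitem[Wis21]{Wis21} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Annals of Mathematics Studies 209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
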